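\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\title[Undecidability of weighted density inequalities]{A short proof of the undecidability of polynomial inequalities in weighted graph homomorphism densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Norin showed that no algorithm decides whether a polynomial inequality in homomorphism densities holds for all graphons. Blekherman, Raymond and Wei extended this to every class of kernels that includes the kernels with range $\{0,a\}$, where $a\neq 0$. We give a short proof of their theorem. We bound the number of eigenvalues of a kernel in certain sets from above and from below by expressions in edge and cycle densities. These bounds are exact for suitable disjoint unions of cliques, and Hilbert's tenth problem then reduces to the problem at hand by monotonicity. The proof needs no extremal graph theory, error estimate or limiting construction.
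\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, $C_c$ is the cycle of length $c$, and $\NN=\{0,1,2,\dots\}$. A \emph{kernel} is a bounded symmetric measurable function $W:[0,1]^2\to\RR$. Kernels generalize graphs with real edge weights. The \emph{homomorphism density} of a graph $H$ in $W$ is
\[
t(H,W):=\int_{[0,1]^{V(H)}}\ \prod_{\{v,w\}\in E(H)}W(x_v,x_w)\prod_{v\in V(H)}dx_v .
\]
We write $\cW$ for the class of all kernels and $\cW_0$ for the class of \emph{graphons}, the kernels with values in $[0,1]$. For $a>0$, we write $\cW_a$ for the kernels with $\|W\|_\infty\le a$.

A \emph{quantum graph} is a formal finite sum $f=\sum_i c_iH_i$, and its density is $t(f,W):=\sum_i c_i\,t(H_i,W)$. The density of a disjoint union is the product of the densities of its parts, so every polynomial in densities has the form $t(f,W)$. A large part of extremal graph theory therefore falls under the following problem.

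\begin{problem}[Lov\'asz {\cite[Problem 20]{Lov08}}]
Describe the quantum graphs whose density is nonnegative on all of $\cW$, and those whose density is nonnegative on all of $\cW_0$.
\end{problem}

Hatami and Norin \cite{HN11} proved that there is no algorithmic description in the case of $\cW_0$. Blekherman, Raymond and Wei \cite{BRW24} then proved the theorem below, which also allows negative weights. Analogues have since been found for tournaments \cite{CLMW24} and in additive combinatorics \cite{Li25}.

\begin{theorem}[\cite{BRW24}]\label{thm:main}
Let $a$ be a nonzero real number, and let $\cW^*\subseteq\cW$ include every kernel with range $\{0,a\}$. No algorithm solves the following problem.
\begin{itemize}
\item \textsc{Instance:} A quantum graph $f$ with integer coefficients.
\item \textsc{Question:} Is $t(f,W)\geq0$ for every $W\in\cW^*$?
\end{itemize}
This applies in particular to $\cW$, to $\cW_0$, and to $\cW_a$ for each $a>0$.
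\end{theorem}

The purpose of this paper is to give a simpler proof. The statement in \cite{BRW24} allows real coefficients, and restricting the instances to integer coefficients can only strengthen it. Our reduction does not depend on $a$ or on $\cW^*$, and it produces only disjoint unions of edges and even cycles.

\subsection{Proof Idea and Earlier Approaches}

We use two outside results. One is the textbook formula \eqref{eq:cycle} for cycle densities in terms of eigenvalues. The other, as in the earlier proofs, is the unsolvability of Hilbert's tenth problem.

\begin{theorem*}[Matiyasevich \cite{Mat70}]
No algorithm decides, given $m\geq1$ and $P\in\ZZ[x_1,\dots,x_m]$, whether $P$ has a zero in $\NN^m$.
\end{theorem*}

Homomorphism \emph{numbers} of unweighted graphs are integers, so they can be substituted directly into a polynomial, as Ioannidis and Ramakrishnan did in \cite{IR95}. With densities, the difficulty is to find the integers. Hatami and Norin find them at the corners of the convex hull of the edge--triangle profile, which was determined by Bollob\'as \cite{Bol76}. They then add a penalty term that forces a minimum into those corners. In \cite{BRW24}, the same convex set is obtained from power sums of eigenvalues. Independent copies of it are built from necklace graphs and Alon's pseudorandom triangle-free graphs \cite{Alo94}, and the penalty argument is repeated. That method was carried over to symmetric functions in several groups of variables in \cite{ABDR23}.

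The work closest to ours is that of Debus and Schabert \cite{DS26}, who prove that nonnegativity of a homogeneous symmetric function in all dimensions is undecidable. Their result also yields Theorem~\ref{thm:main}, even with cycles alone: one substitutes the squared eigenvalues of a kernel for the variables, and realizes a counterexample up to scale by disjoint cliques. This is the simplest earlier route that we know. They encode integers as the multiplicities of fixed values, and approximate these multiplicities by sums of Lagrange polynomials. The proof continues with a rounding lemma that bounds the approximation error, a gradient estimate that carries the error through $P$, a penalty term that absorbs it, and a homogenization with auxiliary values. They report that Jin independently used the same encoding, and that undecidability for symmetric functions also follows from a more general result of Riener. We know these last two works only through \cite{DS26}.

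We share with \cite{DS26} the encoding by multiplicities and the Lagrange polynomials, and we take from \cite{BRW24} the use of cycles of length divisible by four. The remaining steps are replaced by two observations.

First, the integers need not be approximated. It is enough to have a lower and an upper bound for each of them, provided that the bounds coincide on the examples we construct. Every polynomial is the difference of a polynomial with nonnegative coefficients and a positive multiple of an odd power of $1+x_1+\dots+x_k$. We put the upper bounds into the first term and the lower bounds into the second, and by monotonicity the value can only go up. This removes the rounding estimate, the gradient estimate and the penalty term. Bounding a step function by polynomials that touch it at prescribed points is a classical device, familiar from the Chebyshev--Markov--Stieltjes inequalities \cite[Section 3.41]{Sze75}.

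Second, the edge density can serve as the unit in which eigenvalues are measured. The unused part of $[0,1]$ then takes care of the normalization, and no auxiliary values are needed.

\subsubsection{The Main Ingredient in Detail}

For a kernel $W$ with $t(K_2,W)\neq0$ and an integer $r\geq1$, let
\[
\tau_r(W):=\frac{t(C_{4r},W)}{t(K_2,W)^{4r}}.
\]

\begin{proposition}\label{prop:bounds}
Given $k\geq2$, one can compute rational linear combinations $L_1,\dots,L_k,U_1,\dots,U_k$ of $\tau_1,\dots,\tau_{6k}$ with the following properties.
\begin{enumerate}
\item[(i)] For every kernel $W$ with $t(K_2,W)\neq0$, there is $n\in\NN^k$ such that $L_j(W)\le n_j\le U_j(W)$ for all $j$.
\item[(ii)] For every real $a\neq0$ and every $n\in\NN^k$ with $n_k\geq1$, there is a kernel $W$ with range $\{0,a\}$ such that $t(K_2,W)\neq0$ and $L_j(W)=n_j=U_j(W)$ for all $j$.
\end{enumerate}
\end{proposition}

We prove (i) in Subsection~\ref{sec:bounds} and (ii) in Subsection~\ref{sec:cliques}. Theorem~\ref{thm:main} is deduced in Subsection~\ref{sec:complete}.

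\section{Proof of Theorem \ref{thm:main}}

\subsection{Bounds on eigenvalue counts involving cycles}\label{sec:bounds}

A kernel $W$ defines a self-adjoint Hilbert--Schmidt operator $(T_W\varphi)(x)=\int_0^1W(x,y)\varphi(y)\,dy$ on $L^2[0,1]$. Its nonzero eigenvalues $\lambda_1,\lambda_2,\dots$, listed with multiplicity, form a finite or countable sequence of real numbers. For every $r\geq1$,
\begin{equation}\label{eq:cycle}
t(C_{4r},W)=\sum_i\lambda_i^{4r},
\end{equation}
since both sides equal the squared Hilbert--Schmidt norm of $T_W^{2r}$; see \cite[Section 7.5]{Lov12}. When $t(K_2,W)\ne0$, we set $\mu_i:=\lambda_i/t(K_2,W)$, so that $\tau_r(W)=\sum_i\mu_i^{4r}$.

Let $\chi(y):=1$ for $y\geq\frac12$ and $\chi(y):=0$ for $y<\frac12$, and define
\[
\ell(y):=1-\bigl(1+y^2(1-2y)\bigr)^2,\qquad u(y):=\bigl(1+(1-y)^2(2y-1)\bigr)^2 .
\]

\begin{lemma}\label{lem:step}
We have $\ell\le\chi\le u$ on $\RR$. Moreover, $\ell(0)=u(0)=0$ and $\ell(1)=u(1)=1$.
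\end{lemma}

\begin{proof}
Squares are nonnegative, so $\ell\le1$ and $u\geq0$ everywhere. If $y<\frac12$, the quantity squared in $\ell$ is at least $1$, so $\ell(y)\le0$. If $y\geq\frac12$, the quantity squared in $u$ is at least $1$, so $u(y)\geq1$. The values at $0$ and $1$ follow by substitution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}(i)]
For $1\le j\le k$, let
\[
h_j(x):=\prod_{b\in\{0,\dots,k\}\setminus\{j\}}\frac{x^4-b^4}{j^4-b^4}.
\]
This polynomial equals $1$ at $j$ and vanishes at the other points of $\{0,1,\dots,k\}$. Define
\[
L_j(W):=\sum_i\ell\bigl(h_j(\mu_i)\bigr),\qquad
n_j:=\sum_i\chi\bigl(h_j(\mu_i)\bigr),\qquad
U_j(W):=\sum_iu\bigl(h_j(\mu_i)\bigr).
\]
Both $\ell\circ h_j$ and $u\circ h_j$ are rational polynomials of degree $6k$ in $x^4$ with no constant term. Hence the series $L_j(W)$ and $U_j(W)$ converge absolutely, and they are linear combinations of $\tau_1(W),\dots,\tau_{6k}(W)$ whose coefficients are those of the two polynomials. Summing Lemma~\ref{lem:step} over $i$ gives $L_j(W)\le n_j\le U_j(W)$. In particular $n_j$ is finite, and as a sum of zeros and ones it lies in $\NN$.
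\end{proof}

\subsection{Obtaining $k$ prescribed integers}\label{sec:cliques}

The kernels we need are disjoint unions of cliques, together with isolated points.

\begin{proof}[Proof of Proposition \ref{prop:bounds}(ii)]
Let $N:=\sum_j j^2n_j$. Choose pairwise disjoint intervals in $[0,1]$, exactly $n_j$ of which have length $j/N$ for each $1\le j\le k$. They fit with room to spare, because $k\geq2$ and $n_k\geq1$ give $0<\sum_jjn_j<N$. Let $W$ equal $a$ on $I\times I$ for each chosen interval $I$, and $0$ elsewhere. Then $W$ has range $\{0,a\}$, and
\[
t(K_2,W)=a\sum_jn_j\frac{j^2}{N^2}=\frac aN .
\]
The operator $T_W$ multiplies the indicator function of each chosen interval $I$ by $a|I|$, and it vanishes on the orthogonal complement of these functions. So its nonzero eigenvalues are the numbers $aj/N$, with multiplicities $n_j$. In other words, the sequence $(\mu_i)$ consists of $n_j$ copies of $j$ for each $1\le j\le k$. Thus $h_j(\mu_i)$ equals $1$ for exactly $n_j$ indices $i$, and $0$ for all others. Lemma~\ref{lem:step} now gives $L_j(W)=n_j=U_j(W)$.
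\end{proof}

\subsection{Completion of the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $P\in\ZZ[x_1,\dots,x_m]$, let $k:=m+1$ and $p(x_1,\dots,x_k):=P(x_1,\dots,x_m)^2-1$. Choose an odd positive integer $d\geq\deg p$ and a positive integer $M$ that bounds the absolute values of the coefficients of $p$. Every monomial of degree at most $d$ occurs in $(1+x_1+\dots+x_k)^d$ with coefficient at least $1$. Therefore
\[
q:=p+M(1+x_1+\dots+x_k)^d
\]
has nonnegative coefficients, and so is nondecreasing in each variable on $[0,\infty)^k$. For kernels with $t(K_2,W)\neq0$, define
\[
\Phi(W):=q\bigl(U_1(W),\dots,U_k(W)\bigr)-M\bigl(1+L_1(W)+\dots+L_k(W)\bigr)^d .
\]
This is a rational polynomial of degree at most $d$ in $\tau_1(W),\dots,\tau_{6k}(W)$. Hence $t(K_2,W)^{24kd+2}\,\Phi(W)$ is a polynomial in edge and cycle densities, in which every term is divisible by $t(K_2,W)^2$. Multiply it by a positive integer to make its coefficients integers, and let $f$ be the corresponding quantum graph. Then $f$ is computable from $P$. We have $t(f,W)=0$ if $t(K_2,W)=0$, and otherwise $t(f,W)$ has the same sign as $\Phi(W)$.

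Suppose that $P$ has no zero in $\NN^m$, so that $p\geq0$ on $\NN^k$. Let $W$ be any kernel with $t(K_2,W)\neq0$, and take $n$ from Proposition~\ref{prop:bounds}(i). Since $q$ is nondecreasing and $0\le n_j\le U_j(W)$, and since $d$ is odd and $L_j(W)\le n_j$, we get
\[
\Phi(W)\ \geq\ q(n)-M(1+n_1+\dots+n_k)^d\ =\ p(n)\ \geq\ 0 .
\]
Thus $t(f,W)\geq0$ for every kernel $W$, and in particular for every $W\in\cW^*$.

Suppose instead that $P$ has a zero $(n_1,\dots,n_m)\in\NN^m$, and set $n_k:=1$. The kernel $W$ from Proposition~\ref{prop:bounds}(ii) lies in $\cW^*$ and satisfies $\Phi(W)=p(n)=-1$. Thus $t(f,W)<0$.

So $t(f,W)\geq0$ holds for all $W\in\cW^*$ exactly when $P$ has no zero in $\NN^m$. By Matiyasevich's theorem, no algorithm decides this.
\end{proof}

\end{document}
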